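\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\en}{\mathsf e}
\newcommand{\mo}{\mathsf p}
\newcommand{\st}{\mathsf s}
\newcommand{\ve}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Resolution into solitary waves for the Klein--Gordon equation\\ with a nonlinearity concentrated on a line}
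\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 2D Klein--Gordon equation with a U(1)-invariant polynomial nonlinearity concentrated on a line. The equation is Lorentz invariant along the line. We prove that, as $t\to\pm\infty$, every finite energy solution splits into finitely many separating solitary waves and a remainder which tends to zero in $L^p(\R^2)$, $2<p<\infty$. The velocities of these waves form a finite set determined by the solution. We assume only explicit sign conditions on the nonlinearity. No smallness, symmetry, genericity or spectral condition is needed.

A convexity estimate for the energy-momentum tensor confines each omega-limit trajectory to a region $|x-vt|\lesssim|t|^{1/2}$. Outside this region we continue the trajectory analytically in $x$. Together with the absence of radiation, this makes its time-spectrum compact in the moving frame, and the Titchmarsh convolution theorem then leaves one frequency.
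\end{abstract}

\section{Introduction}
We study the long time behaviour of a Klein--Gordon field in the plane which interacts with itself along a straight line:
\begin{equation}\label{KG}
\ddot\psi=(\Delta-m^2)\psi+\delta(y)F(\psi),\qquad (x,y)\in\R^2,\quad t\in\R,\quad m>0.
\end{equation}
Here $\psi$ takes values in $\C=\R^2$, and $F=-\nabla U$, where $U$ is a polynomial in $|\psi|^2$. The equation is invariant under phase rotations, and under translations and Lorentz transformations in $(x,t)$. Its solitary waves are
\begin{equation}\label{sol}
e^{-i\omega\gamma(t-vx)}\phi(\gamma(x-vt),y),\qquad |v|<1,\quad \gamma=(1-v^2)^{-1/2}.
\end{equation}
We prove that at all large times every finite energy solution is close to a sum of such waves.

Global attraction to solitary waves was proved by A.~I.~Komech and A.~A.~Komech \cite{KK07} for a 1D field coupled to one oscillator, which is \eqref{KG} without the variable $x$. It was extended to several oscillators \cite{KK10}, to mean field interaction \cite{KK09}, and by Kopylova \cite{Ko} to a point nonlinearity in 3D. In these models the nonlinearity involves finitely many degrees of freedom, and the solitary waves cannot move. For a field coupled to one particle, attraction to a single moving soliton is known for $m=0$ \cite{KS}, and for $m>0$ with small coupling \cite{IKM}.

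The survey \cite{Su} conjectures a decay into several solitons for generic translation invariant equations. It lists global attraction for relativistically invariant nonlinear Klein--Gordon equations as an open question, the obstacle being a nonlinearity which acts at every point $x\in\R$. Apart from integrable equations, resolution into several solitons is known for massless energy-critical equations with radial symmetry \cite{DKM,JL} or along a sequence of times \cite{DJKM}, and for damped Klein--Gordon equations \cite{CMY}. For Schr\"odinger equations in high dimensions, Tao \cite{T} obtained a decomposition into compact solutions, which are not identified as solitons. Equation \eqref{KG} is massive, Hamiltonian and Lorentz invariant, and its nonlinearity acts at every $x\in\R$. The number of solitons is decided by the dynamics.

We now describe the proof. Its frame is that of \cite{KK07,Ko}: omega-limit trajectories, absolute continuity of the spectrum in the radiation region, and the Titchmarsh theorem. For \eqref{KG}, however, radiation only removes the frequencies $\omega^2>k^2+m^2$. The remaining set is unbounded in $\omega$, as it must be for the waves \eqref{sol}, so the Titchmarsh theorem does not apply. We overcome this in two steps.

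First, we show that the Legendre transform of a potential of the energy-momentum tensor is convex in time, up to an error $O(\sqrt T)$ on intervals of length $T$. This yields asymptotic velocities and confines every omega-limit trajectory to a parabolic region. The convex potential of a positive divergence-free tensor is classical, see \cite{Se}, and our argument is a concavity maximum principle in the spirit of \cite{Kor}. The conclusion is an analogue of Derezi\'nski's bounds for $N$-body clusters \cite{D}. The scale $t^{1/2}$ also occurs for the weakly localized states of \cite{LS}.

Second, the absence of radiation allows us to replace the retarded Green function by a kernel which is holomorphic in $x$ in a sector. It follows that the tails of an omega-limit trajectory are holomorphic in sectors; for elliptic equations such results appear in \cite{CN}. The spatial Fourier transform is then analytic for $k\ne0$. For $|\omega|>m$ it vanishes at small $k$, and hence at all $k$. The last step, from a compact spectrum to a single frequency, is a variant of the argument of Comech \cite{C}.

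Section \ref{s2} contains the statements. In Section \ref{s3} we separate the dispersive component and localize the rest. Section \ref{s4} is devoted to the convexity estimate. In Section \ref{s5} we construct the omega-limit trajectories, in Section \ref{s6} we identify them, and in Section \ref{s7} we complete the proof. The appendices treat well-posedness and the kernels.

\section{Main results}\label{s2}
\subsection*{Model}
Throughout the paper we impose

\medskip\noindent{\bf Assumption A.} $U(\zeta)=\sum_{n=1}^Na_n|\zeta|^{2n}$ with real $a_n$, where
\begin{equation}\label{A}
N\ge2,\qquad a_1>0,\qquad a_N>0,\qquad m|\zeta|^2+U(\zeta)>0\quad\text{for }\zeta\ne0.
\end{equation}
The last condition makes the energy positive. The condition $a_1>0$ means that the line repels small waves. An example is $U=a|\zeta|^2-b|\zeta|^4+|\zeta|^6$ with $a,b>0$ and $b^2<4(a+m)$.

The phase space is $\cE=H^1(\R^2)\oplus L^2(\R^2)$. We write $\Psi=(\psi,\dot\psi)$ and
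\[
\zeta(x,t)=\psi(x,0,t),\qquad Q=|\zeta|^2+|\zeta|^{2N},\qquad
W=\frac12\int(|\psi_y|^2+m^2|\psi|^2)\,dy+U(\zeta).
\]
The first term of $W$ is at least $m|\zeta|^2$. Hence \eqref{A} gives
\begin{equation}\label{coer}
W\ge c_0\big(Q+\|\psi(x,\cdot,t)\|_{H^1(\R)}^2\big),\qquad c_0>0.
\end{equation}
The densities of energy, momentum and stress are the functions of $(x,t)$
\[
\en=\frac12\int(|\dot\psi|^2+|\psi_x|^2)\,dy+W,\qquad
\mo=-\Re\int\overline{\dot\psi}\,\psi_x\,dy,\qquad \st=\en-2W.
\]
Note that $|\mo|\le\en-W$. We put $\langle t\rangle=1+|t|$. The Fourier transform is $\tilde g(k,\omega)=\iint e^{i\omega t-ikx}g\,dx\,dt$, and $\spec g$ denotes its support. For functions of $t$ alone the notation is similar.

\subsection*{Global well-posedness}
The following theorem is proved in Appendix \ref{aA}.
\begin{theorem}\label{WP}
For each $\Psi(0)\in\cE$, equation \eqref{KG} has a solution $\Psi\in C_b(\R,\cE)$, which is unique in $L^\infty_{loc}(\R,\cE)$. In the sense of distributions,
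\begin{equation}\label{cons}
\en_t+\mo_x=0,\qquad \mo_t+\st_x=0.
\end{equation}
In particular, $E=\int\en\,dx$ and $P=\int\mo\,dx$ are conserved.
\end{theorem}
For bounded Lipschitz $\Theta$, \eqref{cons} gives $\frac d{dt}\int\Theta(t-\xi x)\en\,dx=\int\Theta'(t-\xi x)(\en-\xi\mo)\,dx$. Therefore the energy propagates with speed at most one, and
\begin{equation}\label{strip}
\iint_{s<t-\xi x<s+l}W\,dx\,dt\le\iint_{s<t-\xi x<s+l}(\en-\xi\mo)\,dx\,dt\le El,\qquad|\xi|\le1.
\end{equation}
For $|\xi|<1$ the second inequality shows that a Lorentz transform of a finite energy solution is again a finite energy solution.

\subsection*{Solitary waves and the main theorem}
\begin{definition}
A solitary wave with velocity $v$ is a solution \eqref{sol} with $\omega\in\R$ and $\phi\in H^1(\R^2)$. The set of the initial states of these waves is denoted by ${\bf S}_v$.
\end{definition}
The next lemma applies to the example above when $b^2>4a$.
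\begin{lemma}[Existence of solitary waves]
If $U$ takes a negative value, then ${\bf S}_v\ne\{0\}$ for all $|v|<1$.
\end{lemma}
\begin{proof}
Minimize $\frac12\|\nabla\phi\|_{L^2}^2+\int U(\phi(x,0))\,dx$ over real $\phi$ with $\|\phi\|_{L^2}\le M$. Minimizing sequences are bounded in $H^1$ by \eqref{coer}. For large $M$ the infimum is negative: take $\phi=\zeta_0e^{-\ve|y|}\chi(x)$, where $U(\zeta_0)<0$ and $\chi=1$ on a long interval. By Steiner symmetrization we may take the sequence nonnegative, even in $x$ and decreasing in $|x|$. The traces are then compact in $L^p(\R)$, $2<p<\infty$. Since $a_1>0$, the weak limit $\phi\ne0$ is a minimizer. It solves $(-\Delta+\varkappa^2)\phi=\delta(y)F(\phi)$ with some $\varkappa\ge0$.

Suppose that $\varkappa\ge m$. Then \eqref{coer} and \eqref{cons}, with $\varkappa$ in place of $m$, give $\st=0$ and $\|\phi_x(x,\cdot)\|_{L^2}^2\ge2c_0\|\phi(x,\cdot)\|_{L^2}^2$. Since $F(\phi(\cdot,0))\in H^{1/4}$, the Fourier transform shows that $\phi_x$ is continuous in $x$ with values in $L^2(\R)$. It is odd, so $\phi(0,\cdot)=0$ and $\phi=0$, a contradiction. Thus we can take $\omega=\sqrt{m^2-\varkappa^2}$ in \eqref{sol}.
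\end{proof}

Fix $0<\epsilon<1/2$, and let ``dist'' be a metric which defines the topology of $H^{1-\epsilon}_{loc}\oplus H^{-\epsilon}_{loc}$.
\begin{theorem}[Main Theorem]\label{main}
Let Assumption A hold, and let $\Psi(t)$ be any finite energy solution of \eqref{KG}. There is a finite, possibly empty, set $\cV\subset(-1,1)$ with the following properties.
\begin{enumerate}
\item The solution is attracted to solitary waves uniformly along the line:
\[
\lim_{t\to\infty}\ \sup_{a\in\R}\ {\rm dist}\Big(\Psi(\cdot+a,\cdot,t),\ \{0\}\cup\bigcup_{v\in\cV}{\bf S}_v\Big)=0.
\]
\item Every sequence $t_n\to\infty$ has a subsequence along which
\begin{equation}\label{res}
\psi(x,y,t_n)=\sum_{j=1}^J\phi_j(x-x_{j,n},y)+r_n(x,y),\qquad\|r_n\|_{L^p(\R^2)}\to0,\quad2<p<\infty.
\end{equation}
Here the $\phi_j$ are the initial values of nonzero solitary waves with velocities $v_j$, and
\[
\{v_1,\dots,v_J\}=\cV,\qquad x_{j,n}/t_n\to v_j,\qquad|x_{i,n}-x_{j,n}|\to\infty\quad(i\ne j).
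\]
The number $J$ is bounded in terms of the energy $E$.
\end{enumerate}
\end{theorem}
By time reversal, the same holds as $t\to-\infty$.
\begin{remark}
In particular, \eqref{KG} has no breathers: every time-periodic finite energy solution is a solitary wave. As in \cite{KK07,Ko}, we do not prove that the profiles and frequencies are independent of the sequence $t_n$. Nor do we prove that $r_n$ approaches a linear wave in the energy norm.
\end{remark}

\section{Dispersive component}\label{s3}
\subsection*{Spectral representation}
Put $c=a_1$ and $f(\zeta)=F(\zeta)+2c\zeta$. Then
\begin{equation}\label{f}
|f(\zeta)|\le C_0(|\zeta|^2+|\zeta|^{2N-2})|\zeta|,
\end{equation}
and \eqref{KG} is the equation
\begin{equation}\label{lin}
\ddot\psi=\psi_{xx}-H\psi+\delta(y)g,\qquad H=-\partial_y^2+m^2+2c\delta(y),
\end{equation}
with $g=f(\zeta)$. The part of $\psi$ which is odd in $y$ solves the free Klein--Gordon equation. For the even part we use the formula
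\begin{equation}\label{sigma}
\langle\delta,(H-z)^{-1}\delta\rangle=\frac1{2c+2\sqrt{m^2-z}}=\int_m^\infty\frac{\sigma(\mu)\,d\mu}{\mu^2-z},\qquad
\sigma(\mu)=\frac{\mu\sqrt{\mu^2-m^2}}{\pi(\mu^2-m^2+c^2)}.
\end{equation}
Write $d\sigma=\sigma(\mu)d\mu$. On even functions, $H$ is unitarily equivalent to multiplication by $\mu^2$ in $L^2(d\sigma)$. Thus \eqref{lin} becomes the family $(\partial_t^2-\partial_x^2+\mu^2)\psi_\mu=g$, and $\zeta=\int\psi_\mu\,d\sigma$. The solution with zero initial data has at time $T$ the energy
\begin{equation}\label{rad}
{\rm const}\cdot\sum_\pm\iint\big|\tilde g_T\big(k,\pm\sqrt{k^2+\mu^2}\big)\big|^2d\sigma\,dk,\qquad g_T=g\,1_{0<t<T}.
\end{equation}
This formula also holds for $c=0$.

The \emph{dispersive component} $\zeta_f$ is the trace of the solution to \eqref{lin} with $g=0$ and initial data $\Psi(0)$.
\begin{lemma}\label{disp}
$\zeta_f\in L^p(\R^2)$ for $2\le p<\infty$.
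\end{lemma}
\begin{proof}
The Fourier transform of $\zeta_f$ in $x$ is $\sum_\pm\int e^{\pm i\omega t}\omega^{-1}b_\pm\,d\sigma$, where $\omega=\sqrt{k^2+\mu^2}$ and $b_\pm\in L^2(d\sigma\,dk)$. We have $d\sigma=(\sigma/\mu)\,\omega\,d\omega$, and $\sigma/\mu$ is bounded because $c>0$. Plancherel's theorem in $t$ gives $\zeta_f\in L^2(\R,H^{1/2})$. Also $\zeta_f\in L^\infty(\R,H^{1/2})$, and $H^{1/2}(\R)\subset L^p(\R)$.
\end{proof}
Let $\theta$ be the Heaviside function. Duhamel's formula reads
\begin{equation}\label{duh}
\zeta=\zeta_f+G*(\theta(t)f(\zeta)),\qquad t>0,
\end{equation}
where the convolution is taken in $(x,t)$ and, with $\tau=\sqrt{t^2-x^2}$,
\begin{equation}\label{G}
G(x,t)=\frac{\theta(t-|x|)}2\lim_{\ve\to0+}\int J_0(\mu\tau)e^{-\ve\mu}d\sigma,\qquad|G|\le\frac C{\tau(1+\tau)}.
\end{equation}
The bound is proved in Appendix \ref{aB}. We put $\cG(x,t)=|G(x,|t|)|$ and denote points of the $(x,t)$-plane by $X,Y$.

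\subsection*{Localization}
Divide the plane into the dyadic rectangles on which $|t-x|$ and $|t+x|$ lie between consecutive powers of two.
\begin{lemma}\label{dy}
Let a solution have energy at most $E$, and let $2\le p\le2N-1$. The contributions of the dyadic rectangles to
\[
\int\langle Y\rangle^{3/4}\cG(Y)|\zeta(X-Y)|^p\,dY
\]
are majorized, uniformly in $X$, by a convergent series which depends only on $E$.
\end{lemma}
\begin{proof}
Consider a translate of a rectangle with sides $l\le L$. By \eqref{coer} and \eqref{strip} with $\xi=\pm1$, the integral of $Q$ over it is at most $Cl$. By H\"older's inequality, the integral of $|\zeta|^p$ is at most $Cl\min(1,L^{1/(2N)})$. So the series is
\[
\sum_{l\le L}\frac{\langle L\rangle^{3/4}\,l\,\min(1,L^{1/(2N)})}{\sqrt{lL}\,(1+\sqrt{lL})}
\le C\sum_{L\le1}L^{1/(2N)}+C\sum_{L>1}L^{-1/4}\log(2L)<\infty.\qedhere
\]
\end{proof}
For $\ve_0>0$ define the \emph{core} of the solution and the distance to it by
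\[
\cL=\Big\{(x,t):\int_{x-1}^{x+1}Q(x',t)\,dx'\ge\ve_0\Big\},\qquad d(X)=1+\inf_{Y\in\cL}|X-Y|.
\]
If $\cL$ is empty, then $d=\infty$. By \eqref{coer},
\begin{equation}\label{e1}
\int_{x-1}^{x+1}\en(x',t)\,dx'\ge\ve_1:=c_0\ve_0,\qquad(x,t)\in\cL.
\end{equation}
\begin{proposition}\label{loc}
There is $\ve_0=\ve_0(E)$ such that, for each solution with energy at most $E$,
\begin{equation}\label{loc1}
|\zeta|^4+|\zeta|^{2N}\le\rho+Cd^{-3}\quad\text{outside }\cL,\qquad\text{where }0\le\rho\in L^1(\R^2).
\end{equation}
If moreover $\zeta=G*f(\zeta)$, then $|\zeta|\le Cd^{-3/4}$ everywhere.
\end{proposition}
\begin{proof}
Let $V=C_0(|\zeta|^2+|\zeta|^{2N-2})$ outside $\cL$ and $V=0$ on $\cL$. The integral of $V$ over any translate of a fixed rectangle is $O(\ve_0)$. By Lemma \ref{dy} we can fix $\ve_0$ so that
\[
\sup_X\int\langle Y\rangle^{3/4}\cG(Y)V(X-Y)\,dY\le\frac12.
\]
The positive operator $Tg=\cG*(Vg)$ then has norm at most $1/2$ in $L^\infty$. By Schur's test the same is true in $L^2(V\,dX)$. Also $Td^{-3/4}\le\frac12d^{-3/4}$, because $d(X)\le\langle Y\rangle d(X-Y)$.

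By \eqref{f}, \eqref{duh}, its analogue for $t<0$, and Lemma \ref{dy}, the function $\zeta-\zeta_f$ is bounded and
\[
|\zeta-\zeta_f|\le T|\zeta-\zeta_f|+T|\zeta_f|+Cd^{-3/4}.
\]
The last term is the contribution of $\cL$. Iteration gives
\[
|\zeta|\le r+2Cd^{-3/4},\qquad r=\sum_{n\ge0}T^n|\zeta_f|.
\]
Since $V\le C(1+|\zeta_f|^{2N-2})$, Lemma \ref{disp} shows that $\zeta_f$, and hence $r$, belongs to $L^2(V\,dX)$. At each point either $|\zeta|\le2r$ or $|\zeta|\le4Cd^{-3/4}$. This gives \eqref{loc1} with $\rho={\rm const}\cdot Vr^2$. If $\zeta=G*f(\zeta)$, the same argument applies with $\zeta_f$ replaced by zero.
\end{proof}

\subsection*{Absolutely continuous spectrum}
Let $\cO=\{(k,\omega):\omega^2>k^2+m^2\}$.
\begin{lemma}[cf.\ \cite{KK07,Ko}]\label{ac}
The Fourier transforms of $\theta(t)f(\zeta)$ and $\theta(t)F(\zeta)$ belong to $L^2_{loc}(\cO)$.
\end{lemma}
\begin{proof}
Since $\Psi(t)$ is bounded in $\cE$, the quantity \eqref{rad} with $g=f(\zeta)$ is bounded uniformly in $T$. Hence $\tilde g_T$ is bounded in $L^2_{loc}(\cO)$, and we let $T\to\infty$. For $F(\zeta)$ we use \eqref{rad} with $c=0$.
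\end{proof}

\section{Asymptotic velocities}\label{s4}
Fix a solution with $E>0$. By \eqref{cons} there is $A\in C^1(\R^2)$ such that
\[
A_x=\int_{-\infty}^x\en\,dx',\qquad A_t=-\int_{-\infty}^x\mo\,dx',\qquad A_{tt}=\st.
\]
For $0<\lambda<E$ put
\[
q(\lambda,t)=\min\{x:A_x(x,t)=\lambda\},\qquad B(\lambda,t)=\min_x\,\big(A(x,t)-\lambda x\big).
\]
Thus the energy to the left of $q(\lambda,t)$ equals $\lambda$. The function $q$ is increasing in $\lambda$ and $1$-Lipschitz in $t$. The function $B$ is concave in $\lambda$, and
\begin{equation}\label{Bq}
B(\lambda_1,t)-B(\lambda_2,t)=\int_{\lambda_1}^{\lambda_2}q(\lambda,t)\,d\lambda,\qquad B_t=-\int_{-\infty}^{q}\mo\,dx.
\end{equation}
Multiplying \eqref{KG} by $\overline\psi$ and integrating in $y$, we get $W=\frac12\int(|\dot\psi|^2-|\psi_x|^2)\,dy+Z$, where
\[
Z=\sum_{n=2}^N(1-n)a_n|\zeta|^{2n}-\frac14(\partial_t^2-\partial_x^2)\int|\psi|^2dy.
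\]
Hence, for each constant $\xi$,
\begin{equation}\label{pos}
\st-2\xi\mo+\xi^2\en=\int|\psi_x+\xi\dot\psi|^2dy-(1-\xi^2)Z.
\end{equation}
\begin{proposition}\label{conv}
There is $C$ such that, for all $0<\lambda<E$, $s\in\R$, $T\ge1$ and $0\le\alpha\le1$,
\[
B(\lambda,s+\alpha T)\le(1-\alpha)B(\lambda,s)+\alpha B(\lambda,s+T)+C\sqrt T.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: smoothing.} Let $\ell=\sqrt T$. The subscript $\ell$ denotes convolution with a standard nonnegative mollifier of scale $\ell$, supported in $[-\ell,\ell]^2$. For $0<\delta<1$ put $A^*=A_\ell+\delta\log(1+e^x)$ and $E^*=E+\delta$, and define $B^*$ from $A^*$ as above. Since $|A_\ell-A|\le C\ell$, it suffices to prove the estimate for $B^*$, uniformly in $\delta$.

We have $A^*_{xx}>\en_\ell\ge|\mo_\ell|$, so $B^*$ is smooth for $0<\lambda<E^*$. Evaluate at the minimizing point $x$ and put $\xi=\mo_\ell/A^*_{xx}$. Then \eqref{pos} gives
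\begin{equation}\label{Btt}
B^*_{tt}=\st_\ell-2\xi\mo_\ell+\xi^2A^*_{xx}\ge-|Z_\ell|.
\end{equation}
Suppose that the square $(x,t)+[-2\ell,2\ell]^2$ does not meet $\cL$. Then \eqref{loc1} and the boundedness of $\|\psi(t)\|_{L^2}$ give
\begin{equation}\label{Zl}
|Z_\ell(x,t)|<\nu(t):=C_1\ell^{-3}+C_1\ell^{-2}\iint_{|t'-t|\le\ell}\rho\,dx'dt'.
\end{equation}

\emph{Step 2: comparison function.} Let $g''=-\nu$ and $g(s)=g(s+T)=0$. On $[s,s+T]$ we have
\[
0\le g\le T\int_s^{s+T}\nu\,dt\le C(T^2\ell^{-3}+T\ell^{-1})\le2C\sqrt T.
\]
Let $\bar B$ be affine in $t$ and equal to $B^*$ at $t=s$ and $t=s+T$. Put $L=15\ell/\ve_1$ and
\[
\Phi=B^*-\bar B-L\lambda(E^*-\lambda)-g(t).
\]
It remains to show that $\Phi\le0$ for $s\le t\le s+T$. We have $|B_t^*|\le\lambda$ and $|B^*_t+P|\le E^*-\lambda$. So $B^*-\bar B\to0$ uniformly as $\lambda\to0$ or $\lambda\to E^*$. If $\Phi$ is positive somewhere, it therefore attains its maximum at an interior point $(\lambda_0,t_0)$. Let $x_0=-B^*_\lambda(\lambda_0,t_0)$ be the corresponding minimizing point.

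\emph{Step 3: the point $(x_0,t_0)$ is far from the core.} Since $\bar B$ is concave in $\lambda$, maximality gives
\[
B^*(\lambda,t_0)\le B^*(\lambda_0,t_0)-x_0(\lambda-\lambda_0)-L(\lambda-\lambda_0)^2.
\]
As $A^*=\sup_\lambda(B^*+\lambda x)$, we obtain
\[
0\le A^*(x,t_0)-B^*(\lambda_0,t_0)-\lambda_0x\le\frac{(x-x_0)^2}{4L}.
\]
The function in the middle is convex, so its slopes at $x_0\pm7\ell$ have modulus at most $7\ell/L$. Hence
\[
\int_{|x-x_0|<7\ell}\en_\ell(x,t_0)\,dx\le14\ell/L<\ve_1.
\]
Thus at some time within $\ell$ of $t_0$ the energy in $|x-x_0|<6\ell$ is less than $\ve_1$. By the finite speed of propagation, the energy in $|x-x_0|<3\ell$ is less than $\ve_1$ for all $|t-t_0|\le2\ell$. By \eqref{e1}, the bound \eqref{Zl} applies at $(x_0,t_0)$. Now \eqref{Btt} gives $\Phi_{tt}(\lambda_0,t_0)>0$, which is impossible at a maximum.
\end{proof}
\begin{corollary}\label{vel}
There is a nondecreasing function $v(\lambda)$ such that, for each compact interval $I\subset(0,E)$ and each $t\in\R$,
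\begin{gather}
\lim_{s\to\infty}\frac1s\int_Iq(\lambda,s)\,d\lambda=\int_Iv(\lambda)\,d\lambda,\label{v1}\\
\limsup_{s\to\infty}\Big|\int_I\big(q(\lambda,s+t)-q(\lambda,s)-v(\lambda)t\big)\,d\lambda\Big|\le C\langle t\rangle^{1/2}.\label{v2}
\end{gather}
The constant $C$ does not depend on $I$ and $t$.
\end{corollary}
\begin{proof}
Let $b[t_1,t_2]$ be the mean value of $B_t(\lambda,\cdot)$ on $[t_1,t_2]$. It is bounded by $E$. For $1\le T\le T'\le2T$, Proposition \ref{conv} gives
\[
b[s,s+T]\le b[s,s+T']+CT^{-1/2},\qquad b[s-T,s]\ge b[s-T',s]-CT^{-1/2}.
\]
Summing a geometric series, we get the same inequalities for all $T'\ge T\ge1$. The first one shows that $b_+(\lambda)=\lim_{t\to\infty}B(\lambda,t)/t$ exists and that $b[s,s+T]\le b_++CT^{-1/2}$. The second one, with $T'=s$, shows that $\liminf_{s\to\infty}b[s-T,s]\ge b_+-CT^{-1/2}$. The function $b_+$ is concave. We put $v=-b_+'$ and use \eqref{Bq}.
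\end{proof}

\section{Compactness}\label{s5}
Let $t_n\to\infty$ and $x_n\in\R$. The translates $\Psi(x+x_n,y,t+t_n)$ are bounded in $\cE$, and their time derivatives are bounded in $L^2\oplus H^{-1}$. Hence a subsequence converges weakly in $\cE$, for each $t$, to some $(\beta,\dot\beta)$. For each $t$ the traces converge in $L^p_{loc}$, $p<\infty$, to $\eta=\beta|_{y=0}$. So $\beta$ is a solution of \eqref{KG} with energy at most $E$. We call it an \emph{omega-limit trajectory}.
\begin{lemma}\label{olt}
The function $\beta$ is even in $y$, the trace $\eta$ is bounded and continuous, and
\begin{equation}\label{lim}
\eta=G*f(\eta),\qquad\spec f(\eta)\cap\cO=\emptyset.
\end{equation}
\end{lemma}
\begin{proof}
The odd part of $\psi$ is a free wave. By the dispersive decay, its translates tend weakly to zero. The translates of $\zeta_f$ tend to zero in $L^2_{loc}$ by Lemma \ref{disp}. Lemma \ref{dy} allows us to pass to the limit in \eqref{duh}, one rectangle at a time. It also represents $\eta$ as a uniformly convergent series of bounded continuous functions. The last assertion follows from Lemma \ref{ac} and the Riemann--Lebesgue theorem.
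\end{proof}
\begin{lemma}\label{uc}
Let $\beta$ be a finite energy solution, even in $y$, with bounded continuous trace $\eta$. Let $\Omega\subset\R$ be open. Suppose that $\eta(x,\cdot)$ and $F(\eta(x,\cdot))$ have no spectrum in $\Omega$ for all $x$ in an open interval $I$. Then $\beta$ has no time-spectrum in $\Omega$. In particular, $\eta=0$ implies $\beta=0$.
\end{lemma}
\begin{proof}
We use Holmgren's theorem \cite[Theorem 8.6.8]{H}. It states that a solution of a constant coefficient equation in an open convex set vanishes if it vanishes in an open convex subset which meets every characteristic hyperplane that meets the set. For the Klein--Gordon operator, any open convex cylinder parallel to the $t$-axis is such a subset.

Let $w$ be the convolution of $\beta$ in time with a function $\varphi$ such that $\tilde\varphi\in C_0^\infty(\Omega)$. For $x\in I$, $w$ solves the free equation, is even in $y$, and vanishes at $y=0$. Hence $\theta(y)w$ also solves the free equation for $x\in I$, and so it vanishes there. A second application of the theorem, in the half-space $y>0$, gives $w=0$.
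\end{proof}
\begin{proposition}\label{par}
Let $\beta\ne0$ be an omega-limit trajectory. Then $x_n/t_n$ tends to a limit $v\in(-1,1)$, and $v(\lambda)=v$ on an interval of length $\ve_1$. The core of $\beta$ is nonempty and lies in a region
\begin{equation}\label{parab}
|x-vt|\le C\langle t\rangle^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
The core is nonempty by Lemmas \ref{olt} and \ref{uc} and Proposition \ref{loc}. By Helly's theorem we may assume that
\[
q(\lambda,t_n+t)-x_n\to q_\infty(\lambda,t)\in[-\infty,\infty]\qquad\text{for all }\lambda,t.
\]
The limit is finite on an interval of $\lambda$ which does not depend on $t$. Let $\Lambda$ be its interior. If $(x,t)$ belongs to the core of $\beta$, then by \eqref{coer} and the convergence of the traces,
\begin{equation}\label{int}
|q_\infty(\lambda,t)-x|\le1\quad\text{on an open subinterval of $\Lambda$ of length }\ve_1.
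\end{equation}
For compact $I\subset\Lambda$, \eqref{v2} gives
\begin{equation}\label{v3}
\Big|\int_I\big(q_\infty(\lambda,t)-q_\infty(\lambda,0)-v(\lambda)t\big)\,d\lambda\Big|\le C\langle t\rangle^{1/2},\qquad t\in\R.
\end{equation}
The function $q_\infty$ is nondecreasing in $\lambda$. Letting $t\to-\infty$, we see that $v(\lambda)$ is nonincreasing on $\Lambda$. Hence it equals a constant $v$ there, and $x_n/t_n\to v$ by \eqref{v1}.

Now take for $I$ the middle third of the interval in \eqref{int}. It lies in a fixed compact subset of $\Lambda$, on which $q_\infty(\cdot,0)$ is bounded. So \eqref{v3} yields \eqref{parab}.

It remains to show that $|v|<1$. Let $\kappa>0$ be the conserved integral $\int(\en-\mo)\,dx$ for $\beta$. Choose $I=[\lambda_1,\lambda_2]\subset\Lambda$ with $|\Lambda\setminus I|<\kappa/4$. By \eqref{Bq},
\[
|I|-\frac d{dt}\int_Iq(\lambda,t)\,d\lambda=\int_{q(\lambda_1,t)}^{q(\lambda_2,t)}(\en-\mo)\,dx.
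\]
Fix $t$ and $R$, and consider this identity at time $t_n+t$. The part of $[x_n-R,x_n+R]$ outside the interval of integration carries energy at most $|\Lambda\setminus I|+o(1)$. Also $0\le\en-\mo\le2\en$. Since $R$ is arbitrary, weak lower semicontinuity shows that the lower limit of the right side is at least $\kappa/2$. Fatou's lemma and \eqref{v3} give $(1-v)|I|\ge\kappa/2$. The same argument with $\en+\mo$ gives $v>-1$.
\end{proof}

\section{Nonlinear spectral analysis}\label{s6}
\begin{proposition}\label{rig}
Every nonzero omega-limit trajectory is a solitary wave whose velocity is the number $v$ of Proposition \ref{par}.
\end{proposition}
The kernel $G$ and the set $\cO$ are Lorentz invariant. So we may pass to the frame with velocity $v$, and \eqref{lim} remains valid. By Propositions \ref{loc} and \ref{par}, in this frame
\begin{equation}\label{tail}
|\eta(x,t)|\le C|x|^{-3/4}\qquad\text{for }|x|\ge\tfrac12M\langle t\rangle^{1/2},
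\end{equation}
with some $M$. Moreover, $f(\eta(\cdot,t))$ is bounded in $L^1\cap L^\infty$.

\subsection{Reduction of spectrum}
Let $\Sigma=\{z\ne0:|\arg z|<\pi/4\}$ and
\[
a(t)=\min(|t|^{-1/4},|t|^{-3/2}),\quad b(t)=\min(|t|,|t|^{1/2}),\quad D(t)=\min(\delta_0|t|,M|t|^{1/2}),
\]
where $\delta_0$ is a small absolute constant. The next lemma is proved in Appendix \ref{aB}.
\begin{lemma}\label{ker}
There is a real function $K(x,t)$ with $\spec(K-G)\subset\overline\cO$ and
\begin{equation}\label{K1}
|K(x,t)|\le\cG(x,t)+\frac{Ca(t)}{|x|+b(t)}.
\end{equation}
For $t\ne0$, $K(\cdot,t)$ extends holomorphically from $(-D(t),\infty)$ to $\Sigma-D(t)$, and there
\begin{equation}\label{K2}
|K(z,t)|\le\frac{C_Ma(t)}{|z|+b(t)}.
\end{equation}
\end{lemma}
\begin{lemma}\label{Keq}
$\eta=K*f(\eta)$.
\end{lemma}
\begin{proof}
If $|g_1|$ and $|g_2|$ are tempered and $|g_1|*|g_2|$ is bounded, then
\begin{equation}\label{spec}
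\spec(g_1*g_2)\subset\spec g_1\cap\spec g_2.
\end{equation}
Indeed, by Fubini's theorem, convolution with a Schwartz function can be moved to either factor. For $1<\alpha\le2$, the spectrum of $(K-G)(\alpha\,\cdot)$ lies in $\cO$. Hence \eqref{lim} and \eqref{spec} give
\[
\int(K-G)(Y)\,f(\eta(X-Y/\alpha))\,dY=0.
\]
This integral converges absolutely, uniformly in $X$ and $1\le\alpha\le2$. For the term $\cG$ in \eqref{K1} this follows as in Lemma \ref{dy}. For the other term we use the Cauchy--Schwarz inequality in $x$ and $\int ab^{-1/2}dt<\infty$. Since $\eta$ is bounded and continuous, we may let $\alpha\to1$.
\end{proof}
We regard $\eta$ as $\R^2$-valued and extend $f$ to a polynomial map of $\C^2$. Put $h(t)=M(R+|t|)^{1/2}$.
\begin{lemma}\label{hol}
If $R$ is large, then for each $t$ the function $\eta(\cdot,t)$ extends holomorphically to the sectors $\pm(h(t)+\Sigma)$, and $|\eta(z,t)|\le|z|^{-2/3}$ there.
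\end{lemma}
\begin{proof}
By symmetry it suffices to treat the right sector. For large $R$,
\begin{equation}\label{hD}
|h(t)-h(t')|\le D(t-t').
\end{equation}
Let $\mathcal B$ be the set of measurable $\C^2$-valued functions $w(z,t)$,$z\in h(t)+\Sigma$, which are holomorphic in $z$ and satisfy $\|w\|:=\sup|z|^{2/3}|w|\le1$. For real $z\le h(t)$ we set $w=\eta$. Define
\[
(\mathcal Kw)(z,t)=\int_\R dt'\int_\Gamma K(z-z',t-t')\,f(w(z',t'))\,dz'.
\]
With $D=D(t-t')$, the contour $\Gamma$ consists of the half-line $(-\infty,h(t')]$, the segment from $h(t')$ to $z+D$, and the horizontal ray $z+D+[0,\infty)$. By \eqref{hD}, $z+D\in h(t')+\Sigma$, so $w$ is defined on $\Gamma$. On the first two pieces $z-z'\in\Sigma-D$, and on the third piece $z-z'$ is real. So $K$ is defined as well.

We estimate the integral over the first two pieces by \eqref{K2}, writing $a,b$ for $a(t-t'),b(t-t')$. For real $z'\le h(t')/2$, \eqref{hD} gives $\Re z-z'\ge(\Re z-D)/2$, and hence $|z|\le C(|z-z'|+b)$. Since $f(\eta(\cdot,t'))$ is bounded in $L^1$, these points contribute at most $Ca/|z|$. On the rest of $\Gamma$ we have $|f(w)|\le C|z'|^{-2}$, by \eqref{tail} and $\|w\|\le1$. We consider separately $|z-z'|\ge|z|/2$ and $|z-z'|<|z|/2$, and obtain
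\[
\int\frac{a\,|z'|^{-2}\,|dz'|}{|z-z'|+b}\le\frac{Ca}{|z|}+\frac{Ca\log(2+|z|/b)}{|z|^2}\le\frac{C'a\log(2+1/b)}{|z|}.
\]
These bounds are integrable in $t'$.

For the third piece, \eqref{G} and \eqref{K1} give $\int|K(-r,t)|\,dt\le Cr^{-1/2}$ for $r>0$. So it contributes at most $C\int_0^\infty r^{-1/2}|z+r|^{-2}dr\le C'|z|^{-3/2}$.

Altogether $|\mathcal Kw|\le C/|z|$, with $C$ independent of $R$. The pieces of $\Gamma$ have parametrizations which are holomorphic in $z$, so $\mathcal Kw$ is holomorphic. Since $|f(w_1)-f(w_2)|\le C|z'|^{-2}\|w_1-w_2\|$, the same estimates apply to differences. Thus
\[
\|\mathcal Kw\|\le Ch(0)^{-1/3},\qquad\|\mathcal Kw_1-\mathcal Kw_2\|\le Ch(0)^{-1/3}\|w_1-w_2\|.
\]
For large $R$, the map $\mathcal K$ therefore has a fixed point in $\mathcal B$.

For real $z$ the contour is the real line. The same estimates show that $\mathcal K$ is a contraction of the corresponding ball of functions of real $x>h(t)$. By \eqref{tail} and Lemma \ref{Keq}, $\eta$ is its fixed point. So the holomorphic fixed point extends $\eta$.
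\end{proof}
\begin{lemma}\label{gap}
For each $x$, the spectra of $\eta(x,\cdot)$ and $F(\eta(x,\cdot))$ lie in $[-m,m]$.
\end{lemma}
\begin{proof}
Let $\hat f(k,t)=\int e^{-ikx}f(\eta(x,t))\,dx$ and $k>0$. By Lemma \ref{hol} we can turn the half-lines $\pm x>h(t)$ into the lower half-plane through the angle $\pi/8$. Hence $\hat f(\cdot,t)$ extends holomorphically to $|\arg k|<\pi/8$, and
\[
|\hat f(k,t)|\le Ce^{h(t)|\Im k|}.
\]
Let $\tilde\varphi$ be a function of Gevrey class $3/2$ with compact support in $|\omega|>m$. Then $|\varphi(t)|\le C\exp(-\ve|t|^{2/3})$ for some $\ve>0$. Since $h(t)=O(|t|^{1/2})$, the function $\int\varphi(t)\hat f(k,t)\,dt$ is analytic for $k>0$. By \eqref{lim} it vanishes for small $k$, and hence for all $k>0$. The case $k<0$ is similar.

Such functions $\tilde\varphi$ are dense among the test functions supported in $|\omega|>m$. So $\spec f(\eta)\subset\{|\omega|\le m\}$. The same holds for $\eta$ by \eqref{lim} and \eqref{spec}. Both functions are bounded and continuous, so the conclusion holds for each $x$.
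\end{proof}

\subsection{Spectral inclusion and the Titchmarsh theorem}
If $\eta(x,\cdot)\ne0$, let $[\omega_-(x),\omega_+(x)]$ be the convex hull of its spectrum. Put $\omega_*=\sup_x\omega_+(x)$.
\begin{lemma}\label{incl}
For each $x$, $\spec F(\eta(x,\cdot))\subset[-m,\omega_*]$.
\end{lemma}
\begin{proof}
By Lemmas \ref{uc} and \ref{gap}, the time-spectrum of $\beta$ lies in $[-m,m]$. Let $w$ be the convolution of $\beta$ in time with $\varphi$, where $\tilde\varphi\in C_0^\infty(\omega_*,\infty)$. Then $w$ is even in $y$ and has zero trace. So $w\operatorname{sgn}y$ is a finite energy solution of the free equation with time-spectrum in $[-m,m]$. Hence $w=0$, and \eqref{KG} gives $\varphi*F(\eta)=0$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{rig}]
The Titchmarsh theorem \cite[Theorem 4.3.3]{H} states that the convex hulls of the supports of compactly supported distributions add under convolution. Put $\Delta(x)=\omega_+(x)-\omega_-(x)$. Then the spectrum of $|\eta|^{2n-2}\eta$ at the point $x$ has the convex hull
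\[
[\,\omega_-(x)-(n-1)\Delta(x),\ \omega_+(x)+(n-1)\Delta(x)\,].
\]
If $\Delta(x)>0$, the endpoints for $n=N$ cannot be cancelled by the lower terms of $F$. Hence Lemma \ref{incl} gives
\[
(N-1)\Delta(x)\le\omega_*-\omega_+(x).
\]
Let $\ve>0$. The set of $x$ for which $\spec\eta(x,\cdot)$ meets $(\omega_*-\ve,\infty)$ is open and nonempty. For these $x$ we have $(N-1)\Delta(x)<\ve$. So the spectra of $\eta(x,\cdot)$ and $F(\eta(x,\cdot))$ lie in $[\omega_*-3\ve,\omega_*]$. By Lemma \ref{uc}, the time-spectrum of $\beta$ lies in the same interval.

Since $\ve$ is arbitrary, this spectrum is $\{\omega_*\}$. As $\beta(t)$ is bounded in $H^1$, it follows that $\beta=e^{-i\omega_*t}\phi$ with $\phi\in H^1$. In the original frame this is \eqref{sol}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}
We may assume that $E>0$. Let $\cV$ be the set of the numbers $v$ given by Proposition \ref{par} for all nonzero omega-limit trajectories. It has at most $E/\ve_1$ elements. If the first assertion of the theorem failed along a sequence $(x_n,t_n)$, the corresponding omega-limit trajectory would contradict Proposition \ref{rig}.

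For the second assertion we first exclude concentration far from the line.
\begin{lemma}\label{far}
If $t_n\to\infty$ and $|y_n|\to\infty$, then $\psi(x+x_n,y+y_n,t_n)\rightharpoonup0$ for any $x_n$.
\end{lemma}
\begin{proof}
We may assume that the $y_n$ have one sign. Let $(k,l)$ be dual to $(x,y)$, and let $\omega=\sqrt{k^2+l^2+m^2}$. It suffices to use test functions whose Fourier transforms are smooth and compactly supported in $l>0$ or in $l<0$. Apply Duhamel's formula for the free equation with the source $\delta(y)F(\zeta)$. The free wave contributes $o(1)$. The rest is a sum of two terms of the form $\int_0^{t_n}I_n(t)\,dt$, where
\begin{gather*}
I_n(t)=\int F(\zeta(x,t))\,w(x_n-x,y_n,t_n-t)\,dx,\\
w(x,y,\tau)=\iint e^{i(kx+ly\pm\omega\tau)}\chi(k,l)\,dk\,dl,
\end{gather*}
and $l$ has a fixed sign on the support of $\chi\in C_0^\infty$.

By Lemma \ref{ac}, $\int_0^\infty I_n\,dt=\iint e^{i(kx_n+ly_n\pm\omega t_n)}\chi_1\,dk\,dl$ with a fixed $\chi_1\in L^1$. This tends to zero, by the dispersive decay and by approximation of $\chi_1$ in $L^1$. Next, for one of the two signs of $\tau$, the $l$-derivative of the phase has modulus at least ${\rm const}\cdot(|y_n|+|\tau|)$. For such $\tau$, integration by parts gives $\|w(\cdot,y_n,\tau)\|_{L^2}\le C(|y_n|+|\tau|)^{-2}$. Thus one of the integrals $\int_0^{t_n}I_n\,dt$ and $\int_{t_n}^\infty I_n\,dt$ tends to zero, and therefore both do.
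\end{proof}
We use the profile decomposition \cite[Proposition 3.1]{HK}. It states that a bounded sequence in $H^1(\R^2)$ has a subsequence of the form $\sum_{j\le J}\phi_j(\cdot-z_{j,n})+r_n^J$, for every $J$, with the following properties. The $\phi_j$ are weak limits of its translates, $|z_{i,n}-z_{j,n}|\to\infty$ for $i\ne j$, the squares of the $H^1$-norms add up asymptotically, and $\limsup_n\|r_n^J\|_{L^p}\to0$ as $J\to\infty$, for $2<p<\infty$.

Apply this to $\psi(t_n)$. By Lemma \ref{far} we may take $z_{j,n}=(x_{j,n},0)$ whenever $\phi_j\ne0$. By Propositions \ref{par} and \ref{rig}, such a profile is the initial value of a solitary wave with velocity $v_j\in\cV$, and $x_{j,n}/t_n\to v_j$. The core of this wave is nonempty and moves rigidly, so it meets the line $t=0$. Hence $\|\phi_j\|_{H^1}$ is bounded below in terms of $E$. The number of nonzero profiles is therefore bounded in terms of $E$, and \eqref{res} follows.

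It remains to show that every $v\in\cV$ occurs in \eqref{res}. Choose $\delta>0$ so that $[v-\delta,v+\delta]\cap\cV=\{v\}$, and consider the continuous function
\[
\kappa(t)=\max_{|x-vt|\le\delta t}\int_{x-1}^{x+1}Q(x',t)\,dx'.
\]
Its upper limit as $t\to\infty$ is positive, because $v\in\cV$. Suppose that $\kappa(s_n)\to\kappa_0>0$ for some $s_n\to\infty$. The maximum points then generate a nonzero solitary wave with velocity $v$. Its core meets $t=0$, so $\kappa_0\ge\ve_0$. By continuity, $\liminf_{t\to\infty}\kappa(t)\ge\ve_0$. Hence some translates of $\psi(t_n)$ with $x_n/t_n\to v$ have a nonzero weak limit point. By \eqref{res}, $v=v_j$ for some $j$. \hfill$\Box$

\appendix
\section{Appendix. Global well-posedness}\label{aA}
We prove Theorem \ref{WP}. First we show that, for $0<T\le1$, the solution of \eqref{lin} satisfies
\begin{equation}\label{est}
\|\Psi\|_{C([0,T],\cE)}+\|\nabla_{x,t}\zeta\|_{L^2([0,T],H^{-1/4})}\le C\big(\|\Psi(0)\|_\cE+\|g\|_{L^2([0,T],H^{1/4})}\big).
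\end{equation}
We have $d\sigma\le\pi^{-1}d\sqrt{\mu^2-m^2}$. So the set where $\sqrt{k^2+\mu^2}$ lies in a given unit interval has $\sigma$-measure $O(\langle k\rangle^{1/2})$. Since $T\le1$, Sobolev's inequality in $\omega$ gives
\[
\sum_{j\in\mathbb Z}\ \sup_{j\le\omega\le j+1}|\tilde g_T(k,\omega)|^2\le C\int|\tilde g_T(k,\omega)|^2d\omega.
\]
Hence \eqref{rad} yields the bound for $\Psi$. The dual estimate is the bound for $\nabla_{x,t}\zeta_f$. By \eqref{sigma}, the function $e^{-t}(\zeta-\zeta_f)$ on $[0,T]$ is obtained from $e^{-t}g_T$ by the Fourier multiplier $\big(2c+2\sqrt{m^2+k^2-(\omega+i)^2}\big)^{-1}$. Its modulus is at most $C\langle k\rangle^{1/2}/(|\omega|+\langle k\rangle)$. This proves \eqref{est}.

By the product rule in Sobolev spaces, the polynomials $f$ and $F$ map $H^{1/2}(\R)$ to $H^{1/4}(\R)$ and are Lipschitz on bounded sets. So \eqref{est} gives local existence by contraction, and uniqueness in $L^\infty_{loc}(\R,\cE)$.

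Now mollify the equation in $(x,t)$ at scale $\ve$, multiply it by $\nabla_{x,t}\overline{\psi_\ve}$, and integrate the real part in $y$. We obtain \eqref{cons} for $\psi_\ve$, with errors of the form $\Re\big[(F(\zeta)_\ve-F(\zeta_\ve))\nabla_{x,t}\overline{\zeta_\ve}\big]$. The first factor tends to zero in $L^2_{loc}(\R,H^{1/4})$, and the second is bounded in $L^2_{loc}(\R,H^{-1/4})$. This proves \eqref{cons}. Conservation of energy and \eqref{coer} then give global existence and boundedness.

\section{Appendix. The kernels}\label{aB}
The function $\sigma$ is holomorphic for $\Re\mu>m$, and
\begin{equation}\label{sb}
|\sigma(\mu)|\le C\min(1,|\mu-m|^{1/2}),\qquad\Re\mu\ge m.
\end{equation}
All the estimates below hold uniformly when $\sigma$ is replaced by $e^{-\ve\mu}\sigma$, $0<\ve<1$.

\subsection*{The retarded kernel}
Write $J_0=\Re H_0^{(1)}$, where $|H_0^{(1)}(z)|\le C|z|^{-1/2}e^{-\Im z}$ in the first quadrant. In \eqref{G}, turn the contour to $\mu=m+is$, $s>0$. By \eqref{sb},
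\[
|G|\le C\tau^{-1/2}\int_0^\infty\min(s^{1/2},s^{-1/2})e^{-s\tau}ds\le C'\min(\tau^{-2},\tau^{-1}).
\]
The same representation shows that $G$ is real analytic for $t>|x|$.

\subsection*{Proof of Lemma \ref{ker}}
Let $G_\mu=\frac12\theta(t-|x|)J_0(\mu\tau)$ be the retarded fundamental solution for the mass $\mu$, and put
\begin{equation}\label{Lmu}
L_\mu(x,t)=\frac1{4\pi}\int_{-\pi/2}^{\pi/2}e^{-\mu(x\cos\varphi+it\sin\varphi)}d\varphi.
\end{equation}
This function is even in $t$, solves the homogeneous equation with mass $\mu$, and is bounded for $x\ge0$. By Bessel's integral,
\begin{equation}\label{refl}
L_\mu(x,t)+L_\mu(-x,t)=\tfrac12J_0(\mu\sqrt{t^2-x^2}).
\end{equation}
Define $K_\mu=L_\mu$ for $x>0$, and $K_\mu(x,t)=G_\mu(x,|t|)-L_\mu(-x,t)$ for $x<0$. Then $K_\mu(x,t)-\frac12G_\mu(x,|t|)$ is odd in $x$ and solves the homogeneous equation for $x\ne0$. By \eqref{refl} its trace at $x=0$ vanishes, so it solves the homogeneous equation everywhere. Since $\frac12G_\mu(x,|t|)$ is a fundamental solution, $K_\mu-G_\mu$ is a bounded solution of the homogeneous equation. Its spectrum lies on the hyperbola $\omega^2=k^2+\mu^2$. We set
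\[
K=\lim_{\ve\to0+}\int K_\mu\,e^{-\ve\mu}d\sigma.
\]

To estimate $K$, put $S(w)=\int e^{-\mu w}d\sigma$. By \eqref{sb} and rotation of the contour about $\mu=m$, the function $S$ extends holomorphically to $|\arg w|\le3\pi/4$, $w\ne0$, and
\begin{equation}\label{S}
|S(w)|\le Ce^{-m\Re w}|w|^{-1}\langle w\rangle^{-1/2}.
\end{equation}
Let $t>0$. For $x>0$, Cauchy's theorem and \eqref{Lmu} give $K(x,t)=L(x,t)$, where
\[
L(z,t)=\frac1{4\pi}\int S(z\cos\varphi+it\sin\varphi)\,d\varphi,\qquad\varphi=\vartheta-\frac i{10}\cos\vartheta,\quad|\vartheta|\le\frac\pi2.
\]
Put $s=\cos\vartheta$. On this contour, $|\cos\varphi-s|\le s/5$ and $\Re(it\sin\varphi)\ge ts^2/10$. Let $z_1\in\Sigma$ and $w_1=z_1\cos\varphi+it\sin\varphi$. Then
\[
\Re w_1\ge\frac{ts^2}{10}+\frac{|z_1|s}2,\qquad|w_1|\ge t|\sin\vartheta|-2|z_1|s.
\]
Hence $|w_1|\ge4\delta_0(t+|z_1|s)$ with an absolute constant $0<\delta_0<1$. Now let $z=z_1-D(t)$ and $w=z\cos\varphi+it\sin\varphi$. We have
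\[
|w-w_1|\le2D(t)s\le\min\Big(\frac{|w_1|}2,\ \frac{ts^2}{20}+20M^2\Big).
\]
Thus $|\arg w|\le2\pi/3$, and $L(\cdot,t)$ is holomorphic in $\Sigma-D(t)$. By \eqref{S},
\[
|L(z,t)|\le\frac{C_M}{\langle t\rangle^{1/2}}\int_{-\pi/2}^{\pi/2}\frac{e^{-m(ts^2+|z_1|s)/20}}{t+|z_1|s}\,d\vartheta\le\frac{C_M'a(t)}{|z_1|+b(t)}.
\]
In the last step, for $t\ge1$ we bound the denominator below by $t$. For $t\le1$ we bound it below both by $t$ and by $t^{1/4}(|z_1|s)^{3/4}$. Since $|z|\le|z_1|+C_Mb(t)$, the function $L$ satisfies \eqref{K2}. For $t<0$ we use evenness in $t$.

For $x<0$ we have $K(x,t)=G(x,|t|)-L(-x,t)$, and \eqref{K1} follows. By dominated convergence the limit defining $K$ exists in $\mathcal S'$, so $\spec(K-G)\subset\overline\cO$. Finally, integrate \eqref{refl} against $e^{-\ve\mu}d\sigma$ for $|x|<\min(\ve,D(t))$, continue the result analytically to $|x|<D(t)$, and let $\ve\to0$. This gives $K=L$ for $-D(t)<x<0$ as well. \hfill$\Box$

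\end{document}
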